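\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The third part of the generalized $K_{p,1}$ theorem]
{The third part of the generalized $K_{p,1}$ theorem and del Pezzo higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Kwak showed that the first strand of the resolution of a $q$-secant variety of codimension $e$ has length at most $e$, with equality exactly in minimal degree. We classify the higher secant varieties whose first strand has length $e-1$: they are del Pezzo, or they are divisors in determinantal schemes of scroll or Veronese type. This extends the whole of Green's $K_{p,1}$ theorem to higher secant varieties. The main step is the weak form of the generalized Bronowski's conjecture II in every codimension $e\geq3$. We also describe the del Pezzo higher secant varieties of codimension at least seven.
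\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The end of the quadratic strand detects the simplest projective varieties. For a nondegenerate variety $X$ of codimension $e\geq3$, the \emph{$K_{p,1}$ theorem} makes this precise in three statements:
\begin{itemize}
\item $K_{p,1}(X)=0$ for $p>e$;
\item $K_{e,1}(X)\neq0$ if and only if $X$ has minimal degree; and
\item if $X$ does not have minimal degree, then $K_{e-1,1}(X)\neq0$ if and only if $X$ is del Pezzo or a divisor in a variety of minimal degree.
\end{itemize}
The theorem is due to Green \cite{Gr}. Its third part was completed by Nagel--Pitteloud \cite{NP} and Brodmann--Schenzel \cite{BS}; see \cite[Theorems 1.1 and 1.2]{KMP}. Here a del Pezzo variety is an arithmetically Cohen--Macaulay variety of degree $e+2$.

Throughout, the ground field $k$ is algebraically closed of characteristic zero, and $X\subset\PP^r$ is a nondegenerate integral projective variety with arbitrary singularities. We write $S^q(X)$ for its $q$-secant variety and put $e=\codim S^q(X)$. Ciliberto and Russo \cite{CR} proved that $\deg S^q(X)\geq\binom{e+q}{q}$, and $S^q(X)$ has \emph{minimal degree} if equality holds. Following Choe and Kwak \cite{CK1}, $S^q(X)$ is \emph{del Pezzo} if it has degree $d=\binom{e+q}{q}+\binom{e+q-1}{q-1}$ and sectional genus $(q-1)d+1$.

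The main theorems of \cite{CK1} characterize these two classes by their syzygies, and they include the first two parts of the $K_{p,1}$ theorem: $K_{p,q}(S^q(X))=0$ for $p>e$, and $K_{e,q}(S^q(X))\neq0$ exactly in minimal degree. The sequel \cite{CK2} describes the minimal degree case by matrices. Consider a $1$-generic matrix of linear forms whose $2$-minors vanish on $X$. It is called a \emph{$(p,q)$-scroll matrix} of $X$ if its size is $(q+1)\times(p+q)$, and a \emph{$q$-Veronese matrix} if it is symmetric of size $q+2$. If $S^q(X)$ has minimal degree and $e\geq2$, then $X$ has an $(e,q)$-scroll matrix, or $e=3$ and $X$ has a $q$-Veronese matrix. For smooth curves of large degree, the length of the $(q+1)$-strand was found in \cite{CKP}.

Our first result is the third part of the theorem, for every $X$.

\begin{Thm}\label{main}
Let $q\geq2$ and $e\geq3$, and suppose that $S^q(X)$ does not have minimal degree. The following are equivalent:
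\begin{enumerate}[\normalfont(1)]
\item $K_{e-1,q}(S^q(X))\neq0$, that is, the $(q+1)$-strand has length $e-1$.
\item The $q$-secant variety of the projection of $X$ from $e-2$ general points of $X$ lies on a hypersurface of degree $q+1$.
\item $S^q(X)$ is del Pezzo, or it lies in an arithmetically Cohen--Macaulay scheme $W$ of codimension $e-1$ whose ideal has a $(q+1)$-linear resolution.
\item $S^q(X)$ is del Pezzo, or $X$ has an $(e-1,q)$-scroll matrix, or $e=4$ and $X$ has a $q$-Veronese matrix.
\end{enumerate}
If these hold and $S^q(X)$ is not del Pezzo, then $W$ is unique, it is defined by the $(q+1)$-minors of the matrix in \textup{(4)}, and $K_{e-1,q}(S^q(X))=K_{e-1,q}(W)$.
\end{Thm}

For $e=2$, the equivalence of (1), (2) and (3) is immediate. Together with the Betti numbers computed in \cite[Theorems 1.1 and 1.2]{CK1}, the theorem leaves four possibilities:
$$
\renewcommand{\arraystretch}{1.5}
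\begin{array}{l|c}
S^q(X)&\beta_{e-1,q}(S^q(X))\\ \hline
\text{minimal degree}&(e+q)\binom{e+q-2}{q}\\
\text{del Pezzo}&\binom{e+q}{q+1}-\binom{e+q-2}{q-1}\\
\text{any other divisor in a scheme $W$ as in (3)}&\binom{e+q-2}{q}\\
\text{all remaining cases}&0
\end{array}
$$
For $q=1$, condition (2) concerns the quadratic persistence, whose next-to-maximal value is studied in \cite{BSSV} and \cite{HJP}.

The obstacle to an induction on $q$ is a conjecture from \cite{CK1}. The \emph{generalized Bronowski's conjecture II} predicts the following. If a general $(q-1)$-tangential projection maps $X$ birationally onto a del Pezzo variety of codimension at least two, then $S^q(X)$ is del Pezzo, and its general point lies on a unique $q$-secant $(q-1)$-plane. Choe and Kwak proved this for curves. They also showed that the del Pezzo property lifts through one tangential projection when $q\geq3$. The step from $q=1$ to $q=2$ was left open, and we prove it for all $e\geq3$.

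\begin{Thm}\label{bron}
Let $q\geq2$, and let $Y$ be the image of a general $(q-1)$-tangential projection of $X$. Suppose that $e\geq3$, or that $e=2$ and $Y$ is smooth. Then $S^q(X)$ is del Pezzo if and only if $Y$ is a del Pezzo variety.
\end{Thm}

The projection is not assumed to be birational, or even generically finite. The uniqueness assertion in the original conjecture of Bronowski and Ciliberto--Russo fails in general \cite{MM}, but we obtain the following.

\begin{Cor}\label{smoothconj}
The generalized Bronowski's conjecture II holds whenever the del Pezzo variety is smooth.
\end{Cor}

In large codimension, the del Pezzo case of Theorem \ref{main} is itself determinantal. Let $\Sigma_d$ denote the space of binary forms of degree $d$, and $V$ the space of linear forms on $\PP^r$.

\begin{Thm}\label{large}
Let $q\geq2$ and $e\geq7$. If $S^q(X)$ is del Pezzo, then one of the following holds:
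\begin{enumerate}[\normalfont(i)]
\item $X$ projects onto a del Pezzo curve $C$, and $S^q(X)$ is the cone over $S^q(C)$.
\item $X$ projects onto a rational normal curve of degree $a=e+2q-2$, so that $\Sigma_a\subset V$. There is a quadratic map $Q:\Sigma_q\to V$ such that $S^q(X)$ is the closure of the union of the linear spaces
$$
\Lambda_p=\{p\cdot\Sigma_{a-q}=0,\ Q(p)=0\},\qquad p\in\Sigma_q\text{ general}.
$$
\end{enumerate}
Consequently, for $e\geq7$ and any $X$,
$$
K_{e-1,q}(S^q(X))\neq0\iff X\text{ has an $(e-1,q)$-scroll matrix}.
$$
This equivalence fails for every $q\geq2$ and every $3\leq e\leq6$.
\end{Thm}

Section 2 fixes notation and collects known results. In Section 3 we prove Theorem \ref{bron} by transporting quadrics from one tangential projection to another and showing that the transport has no holonomy. Section 4 proves Theorem \ref{main}; the idea of gluing matrices obtained from projections comes from \cite{CK2}. Section 5 contains the proof of Theorem \ref{large} and some questions.

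\section{Higher secant varieties}

\noindent{\bf Notation.} We replace points of $X$ by vectors of the affine cone in $V^*$, and rational functions are taken on this cone. Let $x=(x_1,\dots,x_s)$ be a tuple of general points of $X$.
\begin{itemize}
\item $T_z\subset V^*$ is the affine tangent space at $z\in X$.
\item $N_x\subset V$ is the space of linear forms vanishing on $T_{x_1}+\dots+T_{x_s}$.
\item $A(-x)$ is the subspace of a space $A$ of functions that vanishes at all the $x_i$.
\item $X_x$ is the inner projection given by $V(-x)$, and $Y_x$ is the tangential projection given by $N_x$.
\item $J_q(X)=(I_{S^q(X)})_{q+1}$, and $J_0(X)=V$.
\item Forms are identified with symmetric multilinear forms, and $\partial_zf=f(z,\cdot,\dots,\cdot)$.
\end{itemize}
By Terracini's lemma, $\dim N_x=e$ when $s=q$. General inner and tangential projections commute, $S^q(X_z)$ has codimension $e-1$, and $S^{q-1}(Y_z)$ has codimension $e$. Cones are allowed to have empty vertex.

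\subsection{Equations and syzygies}

The first lemma is the usual description by prolongation; see \cite{SS}.

\begin{Lem}\label{prol}
A form $f$ of degree $q+1$ lies in $J_q(X)$ if and only if $f(z,z,\cdot,\dots,\cdot)=0$ for all $z\in X$. For general $z$ there is an exact sequence
$$
0\longrightarrow J_q(X_z)\longrightarrow J_q(X)\xrightarrow{\ \partial_z\ }J_{q-1}(Y_z).
$$
\end{Lem}

\begin{proof}
For the criterion, expand $f$ on the span of $q$ points of $X$, and use that $X$ spans $V^*$. Differentiating the criterion gives $f(z,t,\cdot,\dots,\cdot)=0$ for $t\in T_z$. Hence $\partial_zf\in\Sym^qN_z$, and it satisfies the criterion again. Finally, $\partial_zf=0$ means that $f\in\Sym^{q+1}V(-z)$.
\end{proof}

\begin{Lem}\label{pencil}
Let $P\subset J_1(X)$ have dimension at most two. For general $y\in X$, no nonzero member of $P$ is singular at $y$.
\end{Lem}

\begin{proof}
Suppose that $0\neq f_y\in P$ is singular at $y$. A fixed quadric is not singular along $X$, so $f_y$ and $f_{y'}$ span $P$ for general $y,y'$. Then $f(y,y')=0$ for all $f\in P$ and general $y,y'$, which forces $P=0$.
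\end{proof}

We use the following results of Choe and Kwak.

\begin{Thm}[\cite{CK1}]\label{CK}
Let $e\geq2$, and let $z\in X$ be general.
\begin{enumerate}[\normalfont(1)]
\item $S^q(X)$ has minimal degree if and only if $S^q(X_z)$ does. For $q\geq2$, this holds if and only if $S^{q-1}(Y_z)$ has minimal degree \textup{(Theorem 1.4)}.
\item If $S^q(X)$ is del Pezzo, then so are $S^q(X_z)$ and, for $q\geq2$, $S^{q-1}(Y_z)$. The first implication can be reversed if $e\geq3$, and the second if $q\geq3$ \textup{(Remark 6.8, Theorem 1.7)}.
\item If $e=2$ and $S^q(X)$ does not have minimal degree, then $\dim J_q(X)\leq2$, with equality if and only if $S^q(X)$ is del Pezzo \textup{(Proposition 6.10, Theorem 1.2)}.
\item Let $0\neq\eta\in K_{p,q}(S^q(X))\subset\bigwedge^{p-1}V\otimes J_q(X)$. For a general $(p-1)$-tuple $y$, the contraction $\eta(y)$ is a nonzero element of $J_q(X_y)$. These contractions span a space of dimension at least $\binom{p+q}{q+1}$ \textup{(Proposition 4.1, Corollary 4.3)}.
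\item A curve in $\PP^r$, $r\geq5$, whose general tangential projection is del Pezzo is itself del Pezzo. Every proper secant variety of a del Pezzo curve is del Pezzo \textup{(Proposition 6.14, Example 6.15)}.
\end{enumerate}
\end{Thm}

\subsection{Del Pezzo varieties}

We need a coarse form of their classification.

\begin{Prop}\label{types}
A del Pezzo variety $Y$ of codimension $e\geq3$ is cut out by quadrics and has one of the following types:
\begin{enumerate}[\normalfont(a)]
\item A general surface section is a del Pezzo surface with at worst rational double points, and so has finitely many lines. Then $e\leq7$, and if $e=7$ then $Y$ is a cone over $\nu_3(\PP^2)$.
\item $Y$ is a cone over an elliptic normal curve.
\item $Y$ is not normal, and projection from its non-normal locus maps it onto a rational normal curve of degree $e$, with linear fibres.
\end{enumerate}
In types \textup{(b)} and \textup{(c)}, each line through a general point lies in a fibre of the projection onto the curve.
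\end{Prop}

\begin{proof}
The first assertion is the case $q=1$ of \cite[Theorem 1.2]{CK1}. Let $Y$ be normal of dimension at least two. By \cite{HW}, a general surface section is an elliptic cone, or has only rational double points and degree at most $9$. In the first case the vertex of $Y$ has codimension two, which gives (b). In the second case degree $9$ occurs only for $\nu_3(\PP^2)$, all of whose del Pezzo extensions are cones \cite[Theorem 1.3]{KMP}.

If $Y$ is not normal, then by \cite[Theorem 6.2]{BP} it is a cone over a projection of $S(e+2)$, $S(1,e+1)$, $S(2,e)$ or $S(1,1,e)$ from a point. The centre lies in the span of, respectively, a subscheme of length two, the directrix and a ruling, the directrix conic, or $S(1,1)$. This span maps onto the non-normal locus. The remaining assertions follow from this list.
\end{proof}

We call $Y$ \emph{ruled} in types (b) and (c), and write $R$ for the space of linear forms giving the projection onto the curve. In type (c), $Y$ is a divisor of degree $e+2$ in the cone over the rational normal curve, and it meets a general ruling in a hyperplane. Its class on the associated projective bundle is therefore $H+2F$. So if $\theta:Y\dashrightarrow\PP^1$ is the projection, there is a relation
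\begin{equation}\label{relation}
Q(\theta)=0\ \text{ on }Y,
\end{equation}
where $Q$ is a binary quadratic form whose coefficients are linear forms, not all in $R$.

\section{The generalized Bronowski's conjecture II}

\subsection{Ruled tangential projections}

Let $q\geq2$ and $e\geq3$. Suppose that $Y_x$ is a ruled del Pezzo variety for a general $(q-1)$-tuple $x$, with corresponding space $R_x\subset N_x$. Let $E_x$ be the algebraic closure in $k(X)$ of the field generated by the ratios of elements of $R_x$. It has transcendence degree one. We say that \emph{the ruling is fixed} if $E_x$ does not depend on $x$.

\begin{Lem}\label{fixed}
For a general $(q-2)$-tuple $t$ and general points $z,w$, we have $R_{tz}\cap R_{tw}\neq0$. The ruling is fixed if $e\geq4$, or if $Y_{tzw}$ is a curve.
\end{Lem}

\begin{proof}
Each of $R_{tz}$ and $R_{tw}$ meets the $e$-dimensional space $N_{tzw}$ in codimension at most one. So their intersection has dimension at least $e-2$. If $e\geq4$, then $E_{tz}$ and $E_{tw}$ share a nonconstant function. If $Y_{tzw}$ is a curve, then each shares a nonconstant function with $k(Y_{tzw})$. In both cases $E_{tz}=E_{tw}$, and we can change $x$ one point at a time.
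\end{proof}

\begin{Prop}\label{ruled}
If the ruling is fixed, then $S^q(X)$ is del Pezzo and has the form \textup{(i)} or \textup{(ii)} of Theorem \ref{large}.
\end{Prop}

\begin{proof}
Let $E$ be the common field. By Lemma \ref{fixed}, all the $R_x$ lie in $\lambda E$ for one function $\lambda$. So their span $V_0\subset V$ projects $X$ onto a curve $C$. For a general $q$-tuple $x$, the number $e_0=\codim S^q(C)=\dim(N_x\cap V_0)$ is $e$ or $e-1$.

Suppose that $e_0=e$. Comparing codimensions, we see that $S^q(X)$ is the cone over $S^q(C)$, and that a general $(q-1)$-tangential projection of $X$ is the cone over that of $C$. Theorem \ref{CK}(5) shows that $C$ and $S^q(C)$ are del Pezzo. Hence so is $S^q(X)$, and (i) holds.

Suppose that $e_0=e-1$. Then we are in type (c), and $R_x=N_x\cap V_0$ for a general $(q-1)$-tuple $x$, since both spaces have dimension $e+1$. By Theorem \ref{CK}(1), $S^q(C)$ has minimal degree, so $C$ is a rational normal curve \cite[Theorem 6.1]{CR}. Write $V_0=\lambda\Sigma_a(\theta)$, where $a=e+2q-2$ and $\theta:X\dashrightarrow\PP^1$. Choose a splitting $V=V_0\oplus V_1$.

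\smallskip
\emph{Step 1: gluing the relations.} Let $Q_x\in N_x\otimes\Sigma_2$ be the relation \eqref{relation} of $Y_x$, and let $\overline Q_x\neq0$ be its $V_1$-component. For general $u$, the linear form $Q_x(\theta(u))$ vanishes on the ruling through $u$. After adding an element of $R_x$ it vanishes on $T_u$. Thus $\overline Q_x(\theta(u))$ spans the image of $N_{xu}$ in $V_1$, which is a line.

This line depends on $u$ only through $\theta(u)$, and it is symmetric in the $q$ points. It is therefore spanned by $\nu(\theta(x),\theta(u))$, where $\nu(s_1,\dots,s_q)$ is a $V_1$-valued multihomogeneous form on $(\PP^1)^q$ whose coordinates have no common factor. The form $\nu$ is symmetric, since an alternating form would vanish on the diagonals. Moreover
$$
\overline Q_x=\kappa_x\cdot\nu(\theta(x),\cdot),\qquad\kappa_x\in\Sigma_{2-d},
$$
where $d\leq2$ is the degree of $\nu$ in each variable.

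Put $s'=(s_1,\dots,s_{q-1})$. Since $Q_x(\theta)=0$, the function $\nu(s',\theta)$ on $X$ equals $\lambda\sigma_{s'}(\theta)$ for general $s'$. Here $\sigma_{s'}$ is a rational section of $\cO_{\PP^1}(a+d)$ with at most $2-d$ poles. It depends polynomially on $s'$, so its polar divisor is the same for all general $s'$. Choose $0\neq\kappa\in\Sigma_{2-d}$ clearing these poles, and set $Q^1=\kappa(s_1)\cdots\kappa(s_q)\nu$. Then
$$
Q^1\in V_1\otimes\Sym^q\Sigma_2\quad\text{and}\quad Q^1(s',\theta)\in\lambda\Sigma_{a+2}(\theta)\otimes\Sym^{q-1}\Sigma_2.
$$
Evaluation in the last variable gives an exact sequence on $\PP^1$,
$$
0\to\cO(-q)^{\oplus(q+1)}\to\Sym^q\Sigma_2\otimes\cO\to\Sym^{q-1}\Sigma_2\otimes\cO(2)\to0,
$$
whose twist by $\cO(a)$ is exact on global sections. So we can add an element of $V_0\otimes\Sym^q\Sigma_2$ to $Q^1$ and obtain $Q\in V\otimes\Sym^q\Sigma_2$ with $Q(s',\theta)=0$ on $X$.

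\smallskip
\emph{Step 2: the secant variety.} By the theorem on symmetric functions, $Q$ is a quadratic function $Q(p)$ of the form $p\in\Sigma_q$ with roots $s_1,\dots,s_q$. The linear form $Q(p)$ vanishes on the fibres of $\theta$ over the $s_i$. So the span of $q$ general points of $X$ lies in the corresponding space $\Lambda_p$. A general $\Lambda_p$ has codimension $e+q$, because $Q^1\neq0$. These spaces sweep out an irreducible variety of codimension at least $e$, and (ii) follows.

Take general points $y=(y_1,\dots,y_{e-2})$. The quadratic form $Q(p)(y_j)$ in $p$ is divisible by $p(\theta(y_j))$. Adding terms $\ell(p)\cdot pb$ with $\ell\in\Sigma_q^*$ and $b\in\Sigma_{a-q}$, we may assume that $Q$ takes values in $V(-y)$. The space $V_0(-y)\cong\Sigma_{2q}$ gives a square Hankel matrix $M$ of size $q+1$. At a general point of a general $\Lambda_p$, the adjugate of $M$ is a nonzero multiple of $p\otimes p$. Viewing $Q$ as a symmetric matrix, we get
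$$
\det M,\ \operatorname{tr}(Q\cdot\operatorname{adj}M)\in J_q(X_y).
$$
These forms are independent, since only the second involves $V_1$. By Theorem \ref{CK}(1)--(3), $S^q(X)$ is del Pezzo.
\end{proof}

\subsection{Transport of quadrics}

The next lemma is a variant of the integration in \cite[Lemma 3.5]{CK1}.

\begin{Lem}\label{integrate}
Let $z\mapsto g_z\in J_1(X)$ be a rational map with $\partial_wg_z=\partial_zg_w$ for general $z,w\in X$. Then $g_z=\partial_zF$ for some $F\in J_2(X)$.
\end{Lem}

\begin{proof}
Let $w$ run through a basis of $V^*$ consisting of general points of $X$. The hypothesis shows that $g_z$ is linear in $z$. So $F(z,w,u)=g_z(w,u)$ is a symmetric trilinear form, and Lemma \ref{prol} applies.
\end{proof}

In this subsection $q=e=2$, and $Y_z$ is del Pezzo. Thus $P^z=J_1(Y_z)$ has dimension two. A general inner projection of $Y_z$ is a cubic hypersurface, so $\partial_w:P^z\to N_{zw}$ is an isomorphism. Define the \emph{transport} $\varphi_{wz}:P^z\to P^w$ and its \emph{holonomy} by
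$$
\partial_z(\varphi_{wz}g)=\partial_wg,\qquad h_{zwu}=\varphi_{zu}\varphi_{uw}\varphi_{wz}\in\mathrm{GL}(P^z).
$$
We have $\varphi_{zw}=\varphi_{wz}^{-1}$, and the following hold:
\begin{enumerate}
\item[(H1)] $h_{zwu}$ preserves the functional $\ev:g\mapsto g(w,u)$, because $(\varphi_{wz}g)(z,u)=g(w,u)$.
\item[(H2)] $h_{zwu}$ fixes $\partial_zF$ for every $F\in J_2(X)$, because $\varphi_{wz}\partial_zF=\partial_wF$.
\item[(H3)] If $h_{zwu}$ is the identity for general $z,w,u$, then $\dim J_2(X)=2$. Indeed, fix a general point $o$, and apply Lemma \ref{integrate} to $g_z=\varphi_{zo}g$ for each $g\in P^o$.
\end{enumerate}

\begin{Prop}\label{smooth}
If moreover $Y_z$ is smooth, then $S^2(X)$ is del Pezzo.
\end{Prop}

\begin{proof}
Choose a resolution $\widetilde X\to X$ on which the $P^z$ form a subbundle of $J_1(X)\otimes\cO$. The $N_{zw}$ form a subbundle of $V\otimes\cO$ in codimension one on $\widetilde X\times\widetilde X$. We claim that $\partial_w:\PP(P^z)\dashrightarrow\PP(N_{zw})$ is an isomorphism at the generic point of every prime divisor.

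If the divisor dominates the first factor, then $w$ specializes to a point of the smooth variety $Y_z$, where the two quadrics have independent differentials. Otherwise $w$ is a general point independent of $z$, and Lemma \ref{pencil} applies. This proves the claim.

So for a fixed general $z$, the class of $h_{zwu}$ is a rational map from $\widetilde X\times\widetilde X$ to the affine variety $\mathrm{PGL}(P^z)$ that is regular in codimension one. It is therefore constant. It fixes the lines $\ker\ev$, which vary with $(w,u)$, so $h_{zwu}$ is a scalar. The scalar is $1$ by (H1). Now use (H3) and Theorem \ref{CK}(3).
\end{proof}

\subsection{Codimension three}

Now let $q=2$ and $e=3$, and let $Y_z$ be del Pezzo. Then $C_z=J_1(Y_z)$ has dimension five. For general $y$, the previous subsection applies to $X_y$. It gives planes $P^z_y=\{g\in C_z:\partial_yg=0\}$, transports $\varphi^y_{wz}$ and holonomies $h^y_{zwu}$. For general points we have
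\begin{equation}\label{planes}
C_z/P^z_w\cong N_{zw},\qquad P^z_w\cap P^z_y=0,\qquad P^z_w+P^z_u+P^z_y=C_z.
\end{equation}
The last equality holds because $\ev$ vanishes on $P^z_w\oplus P^z_u$ but not on $P^z_y$.

Apply the Buchsbaum--Eisenbud theorem \cite{BE} to $Y_z$ modulo its vertex, over the function field of the parameter $z$. It presents the quadrics as Pfaffians. That is, there are a linear map $p_z:V^*\to\bigwedge^2C_z$ and an identification $\bigwedge^5C_z=k$, both rational in $z$, such that
$$
g\wedge p_z(v)\wedge p_z(v')=g(v,v')\qquad(g\in C_z).
$$
The coordinates of $p_z$ span the same subspace of $N_z$ as the derivatives of the quadrics in $C_z$. For $y\in X$, the bivector $p_z(y)$ is decomposable, and its support consists of quadrics singular at $y$. So the support is $P^z_y$ for general $y$. We take this as the definition of $P^z_y$ whenever $p_z(y)\neq0$.

By \eqref{planes}, we can define $0\neq\omega(z,w)\in\bigwedge^3N_{zw}$ by
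\begin{equation}\label{omega}
\partial_wg_1\wedge\partial_wg_2\wedge\partial_wg_3=(g_1\wedge g_2\wedge g_3\wedge p_z(w))\,\omega(z,w).
\end{equation}
Put $\delta(z,w)=\omega(z,w)/\omega(w,z)$ and $\chi(z,w,u)=\delta(z,w)\delta(w,u)\delta(u,z)$.

\begin{Lem}\label{det}
Let $z,w,u$ be general, and let $y$ be any point of $X$ outside $T_z+T_w$, $T_w+T_u$ and $T_u+T_z$. Then $h^y_{zwu}$ is defined and satisfies \textup{(H1)}, and $\det h^y_{zwu}=\chi(z,w,u)$. In particular, the determinant does not depend on $y$.
\end{Lem}

\begin{proof}
Substitute $p_z(y)$ for $g_2\wedge g_3$ in \eqref{omega}. The right side becomes $(\partial_wg_1)(y)\,\omega(z,w)$. So $\bigwedge^2\partial_w$ sends $p_z(y)$ to the contraction $\iota_y\omega(z,w)$, which is nonzero since $y\notin T_z+T_w$. Hence $\partial_w:P^z_y\to N_{zw}(-y)$ is an isomorphism, $\varphi^y_{wz}$ is defined, and $\bigwedge^2\varphi^y_{wz}$ sends $p_z(y)$ to $\delta(z,w)p_w(y)$. The same applies to the other two pairs.
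\end{proof}

\begin{Lem}\label{chi}
If $\partial_z:J_2(X)\to C_z$ is bijective for general $z$, then $\chi=1$.
\end{Lem}

\begin{proof}
Let $D(z,w)\in\bigwedge^3J_2(X)^*$ send $F_1\wedge F_2\wedge F_3$ to $\partial_zF_1\wedge\partial_zF_2\wedge\partial_zF_3\wedge p_z(w)$. With $g_i=\partial_zF_i$, the left side of \eqref{omega} is symmetric in $z$ and $w$. Therefore
$$
D(w,z)=\delta(z,w)D(z,w).
$$
The coordinates of $D(z,\cdot)$ span the same space as the linear forms $F(z,\cdot,v)$, for $F\in J_2(X)$ and $v\in V^*$. Let $X^\circ$ be a sufficiently small smooth open subset of the affine cone. On $X^\circ\times X^\circ$, the coordinates of $D(z,w)$ generate the same ideal as the functions $F(z,w,v)$, and so do those of $D(w,z)$. Hence $\delta$ is a unit there. By Rosenlicht's lemma \cite{Ro}, a unit on a product of varieties has the form $\alpha(z)\beta(w)$. It remains to show that $\delta(z,z)=1$.

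Take a general arc $w(s)$ in $X^\circ$ with $w(0)=z$. Since $D(z,\cdot)$ vanishes on $T_z$ for all $z\in X^\circ$, both $D(z,w(s))$ and $D(w(s),z)$ equal $\frac12s^2D(z,w''(0))+O(s^3)$. Suppose that this leading term vanishes. Differentiating $F(w,w,\cdot)=0$ twice gives $F(w'(0),w'(0),\cdot)=-F(z,w''(0),\cdot)=0$ for all $F$. Then all quadrics of $C_u$ vanish on $T_z$, so $Y_u$ contains its general tangent space, which is absurd. Thus the leading term is nonzero, and $\delta(z,z)=1$.
\end{proof}

The next lemma produces cubics by a dimension count. Fix general points $o,y$. A \emph{cocycle} is a rational map $(z,w)\mapsto l(z,w)\in N_{zw}(-o-y)$ such that
$$
l(z,w)=-l(w,z),\qquad l(z,w)(u)+l(w,u)(z)+l(u,z)(w)=0.
$$
Note that $N_{zw}(-o-y)$ is a line.

\begin{Lem}\label{cocycle}
The $k$-vector space of cocycles has dimension at most two.
\end{Lem}

\begin{proof}
Let $Z$ be a three-dimensional space of cocycles, and let $L(z,w)\in Z^*\otimes N_{zw}(-o-y)$ be the evaluation map. Fix a general point $x$, and write $L(x,z)=\gamma_z\otimes n_z$ with $\gamma_z\in Z^*$ rational in $z$. The cocycle relation for $(x,z,w)$ shows that $L(z,w)\in\langle\gamma_z,\gamma_w\rangle\otimes N_{zw}(-o-y)$. Hence the $\gamma_z$ span $Z^*$, and three general ones form a basis. By skew symmetry,
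$$
L(z,w)=\gamma_z\otimes\mu(z,w)-\gamma_w\otimes\mu(w,z),\qquad0\neq\mu(z,w)\in N_{zw}(-o-y).
$$
The coefficient of $\gamma_z$ in the relation for $(z,w,u)$ gives $\mu(z,w)(u)=\mu(z,u)(w)$. So for fixed $z$ there is a quadric $g\neq0$ with $\partial_wg=\mu(z,w)$. It vanishes on $X$ and is singular along $T_z$ and at $o$ and $y$. Thus $g\in P^z_o\cap P^z_y$, contrary to \eqref{planes}.
\end{proof}

\begin{Prop}\label{three}
If $q=2$, $e=3$ and $Y_z$ is del Pezzo, then $S^2(X)$ is del Pezzo.
\end{Prop}

\begin{proof}
Suppose not. By Theorem \ref{CK}(1)--(3), $\dim J_2(X_y)\leq1$ for general $y$.

\smallskip
\emph{Case 1: $J_2(X_y)=0$.} For $g\in P^o_y$, put
$$
g_z=\varphi^y_{zo}g,\qquad l_g(z,w)=\partial_wg_z-\partial_zg_w\in N_{zw}(-y).
$$
This form vanishes at $o$, because $g_z(w,o)=g(z,w)=g_w(z,o)$. So $l_g$ is a cocycle. Moreover, $l_g(z,w)=0$ if and only if $h^y_{ozw}$ fixes $g$. Exchanging $o$ and $y$, we define $g'_z$ and $l_{g'}$ for $g'\in P^y_o$.

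By Lemma \ref{cocycle}, the pairs $(g,g')\in P^o_y\oplus P^y_o$ with $l_g+l_{g'}=0$ form a space $\Gamma$ of dimension at least two. For such a pair, Lemma \ref{integrate} gives $F\in J_2(X)$ with $\partial_zF=g_z+g'_z$. Since $g'_z$ is singular at $o$, we have $F(z,o,\cdot)=g_z(o,\cdot)=g(z,\cdot)$. Thus $\partial_oF=g$, and likewise $\partial_yF=g'$.

In this case $\partial_o$ and $\partial_y$ are injective on $J_2(X)$. So $\Gamma$ is the graph of an isomorphism $P^o_y\to P^y_o$, and $l_g\neq0$ for $g\neq0$. In particular, $\partial_oJ_2(X)$ contains $P^o_y$ for general $y$, and equals $C_o$ by \eqref{planes}. Lemma \ref{chi} now gives $\chi=1$.

By (H1) and Lemma \ref{det}, $h^y_{ozw}$ is then the identity on the line $\{g:g(z,w)=0\}$. For general $z,w$ it is not the identity on $P^o_y$. So $l_g(z,w)=0$ if and only if $g(z,w)=0$, and similarly for $g'$. For $(g,g')\in\Gamma$, we conclude that $g(z,w)=0$ if and only if $g'(z,w)=0$. Let $F_1,F_2$ be the cubics given by a basis of $\Gamma$. Then the quadric
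$$
F_1(z,o,\cdot)\,F_2(z,y,\cdot)-F_2(z,o,\cdot)\,F_1(z,y,\cdot)
$$
vanishes on $X$. The forms $F_i(z,o,\cdot)$ are a basis of $N_{zo}(-y)$, and the forms $F_i(z,y,\cdot)$ are a basis of $N_{zy}(-o)$. So the quadric lies in $P^z_o\cap P^z_y=0$. By unique factorization, $N_{zo}(-y)=N_{zy}(-o)$, and this space vanishes on $T_y$. Then the nonconstant map given by $N_{zo}$ has zero differential at a general point, a contradiction.

\smallskip
\emph{Case 2: $J_2(X_y)=\langle f\rangle$.} For general points, $h^y_{zwu}$ fixes $\partial_zf$, which is not in $\ker\ev$, and it acts on $\ker\ev$ by $\chi$. By (H3), $\chi$ is not identically $1$.

Fix general $z,w$, and let $\tau:X\dashrightarrow\PP^2$ be given by $N_{zw}$. We show that $Y_z$ is ruled and that the ruling is fixed. This contradicts Proposition \ref{ruled}.

Suppose that $\tau$ is not dominant. By Severi's theorem, the only secant defective surfaces in $\PP^5$ are cones and the Veronese surface. So $Y_z$ is not of type (a), and Lemma \ref{fixed} applies.

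Suppose that $\tau$ is dominant, and take $y$ general. The linear form $f(z,w,\cdot)\in N_{zw}(-y)$ defines a line through $\tau(y)$. Its preimage is a divisor that is smooth at $y$; let $\Delta$ be the component through $y$. Let $u$ be a general point of $\Delta$. Then $\tau(u)\neq\tau(y)$. Since $\Delta$ contains the general point $y$, the triple $(z,w,u)$ is general, and so $\chi(z,w,u)\neq1$.

We claim that $y\in T_z+T_u$ or $y\in T_w+T_u$. Otherwise Lemma \ref{det} applies, and (H2) holds by continuity. The functional $\ev$ is nonzero on $P^z_y$, because $\tau(u)\neq\tau(y)$. It kills the fixed vector $\partial_zf$, because $u\in\Delta$. So $h^y_{zwu}$ is the identity on $\ker\ev$ and on the quotient by it. This gives $\chi(z,w,u)=1$, and the claim follows.

One of the two inclusions therefore holds for all general $(z,w,y)$ and general $u\in\Delta$. As $\Delta$ is symmetric in $z$ and $w$, both hold. Since $Y_z$ is cut out by quadrics, the first inclusion says that the images of $y$ and $u$ are joined by a line in $Y_z$. The image of $\Delta$ is a divisor in $Y_z$. So the lines through a general point of $Y_z$ sweep out a divisor, and a general surface section is covered by lines. By Proposition \ref{types}, $Y_z$ is ruled, and $\Delta$ maps into a ruling of $Y_z$. It also maps into a ruling of $Y_w$. The two fibrations of $X$ thus have the same tangent hyperplane at the general point $y$, so $E_z=E_w$.
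\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bron}]
Theorem \ref{CK}(2) gives the ``only if'' part, and it reduces the converse to $q=2$. If $e=2$, apply Proposition \ref{smooth}. If $e\geq3$, apply Proposition \ref{three} to the projection from $e-3$ general points, and use Theorem \ref{CK}(2) again.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{smoothconj}]
By Theorem \ref{bron}, $S^q(X)$ is del Pezzo. The secant plane is unique whenever a general $(q-1)$-tangential projection is generically finite onto a smooth nonlinear variety. This follows from results of Zak and Casarotti--Mella, collected in \cite[Remark 3.12]{CK1}.
\end{proof}

\section{The generalized $K_{p,1}$ theorem}

A $1$-generic matrix whose $2$-minors vanish on $X$ has the form $(a_ib_j)$, where the $a_i$ and the $b_j$ are bases of spaces $A$ and $B$ of rational functions with $AB\subset V$. Conversely, every such pair gives such a matrix. Write $A\sim A'$ if $A'=\mu A$ for a nonzero rational function $\mu$. Equivalently, $A$ and $A'$ define projectively equivalent maps.

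For $\dim A=m$, put $|A|(x_1,\dots,x_m)=\det(a_i(x_j))$. This function is defined up to a scalar, and it determines $A$. If $\dim B=m$ as well, then by the Cauchy--Binet formula the multilinear form $\det(a_ib_j)$ restricts to a nonzero multiple of $|A|\cdot|B|$ on $X^m$.

\begin{Lem}\label{unique}
Let $A,B,A',B'$ be spaces of rational functions of dimension $m\geq2$.
\begin{enumerate}[\normalfont(1)]
\item If $1\leq s\leq m-2$ and $A(-x)\sim A'(-x)$ for general $s$-tuples $x$, then $A\sim A'$.
\item If $|A||B|$ and $|A'||B'|$ are proportional, then either $A\sim A'$ and $B\sim B'$, or $A\sim B'$ and $B\sim A'$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We may assume that $s=m-2$. Take bases $a_i$ and $a'_i$ dual to general points $x_1,\dots,x_m$. By assumption, $a_i/a_1$ and $a'_i/a'_1$ differ by an automorphism of $\PP^1$. Evaluating at $x_1$ and $x_i$ shows that it fixes $0$ and $\infty$. So the two ratios are proportional.

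(2) For $m=2$, the function $|A||B|$ is the polar form of a quadric of rank three or four, and the two pencils are its rulings. For larger $m$, fix $m-2$ general arguments and apply this case. By irreducibility, the same alternative holds for all general choices. Now apply (1).
\end{proof}

\begin{Prop}\label{base}
Let $q\geq1$ and $e=3$. Suppose that $S^q(X)$ is neither of minimal degree nor del Pezzo, and that $J_q(X_y)\neq0$ for general $y$. Then $X$ has a $(2,q)$-scroll matrix.
\end{Prop}

\begin{proof}
By Theorem \ref{CK}, $J_q(X_y)$ is spanned by one form $f_y$. We use induction on $q$.

Let $q=1$ and $n=\dim X$. It suffices to find a variety of minimal degree and codimension two containing $X$. By Lemmas \ref{prol} and \ref{pencil}, $\dim J_1(X)$ is three or four.

If it is three, the three quadrics have dependent differentials along $X$. If $X$ were a component of their intersection, B\'ezout's theorem would give $2\deg X\leq8$, whereas $\deg X\geq5$. So $X$ lies in a component of codimension two. This component lies on three independent quadrics, and hence has minimal degree.

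If it is four, every general linear section of positive dimension lies on exactly four independent quadrics. Indeed, a section on five or more would be of minimal degree or del Pezzo, and then so would $X$. A general finite section has at least five points in linearly general position in $\PP^3$, so it lies on at most $15$ independent cubics. Restricting to hyperplanes $n$ times gives
$$
\dim(I_X)_3\leq15+4n<4(n+4)=\dim(V\otimes J_1(X)).
$$
Thus $K_{2,1}(X)\neq0$, and the classical $K_{p,1}$ theorem applies.

Now let $q\geq2$. By Theorems \ref{CK} and \ref{bron}, $S^{q-1}(Y_z)$ is neither of minimal degree nor del Pezzo, and $\partial_zf_y\neq0$. So by induction there are spaces $A_z$ and $B_z$, of dimensions $q$ and $q+1$, with $A_zB_z\subset N_z$. The form $\partial_zf_y$ must be proportional to the minor $|A_z||B_z(-y)|$. The maximal minors span a space $\bigwedge^qB_z\cong B_z^*$, in which this minor corresponds to evaluation at $y$.

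Let $U$ be the span of the $f_y$. Then $\partial_z$ maps $U$ onto $B_z^*$ with kernel $\langle f_z\rangle$, so $\dim U=q+2$. Regard $B=U^*$ as a space of functions through a rational choice of $y\mapsto f_y$. We have shown that $B_z\sim B(-z)$, and we rescale the pair $(A_z,B_z)$ so that $B_z=B(-z)$. Then $\partial_w\partial_zf_y$ is proportional to $|A_z(-w)|\cdot|B(-y-z-w)|$. By symmetry,
$$
A_z(-w)=A_w(-z).
$$

Fix general $w,w'$, and put $A=A_w+A_{w'}$, so that $\dim A\leq q+1$. For general $z$,
$$
A_z=A_z(-w)+A_z(-w')=A_w(-z)+A_{w'}(-z)\subset A(-z).
$$
Hence $\dim A=q+1$ and $A_z=A(-z)$. Thus $A(-z)B(-z)\subset V$.

Finally, the spaces $A(-z)\otimes B(-z)$ span $A\otimes B$. Indeed, a map $A\to B^*$ annihilating them sends $A=A(-z)+A(-z')$ into the span of the evaluations at $z$ and $z'$, for all general $z,z'$. Since $\dim B\geq4$, it is zero. Therefore $AB\subset V$.
\end{proof}

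\begin{proof}[\bf Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is Theorem \ref{CK}(4). For $(4)\Rightarrow(3)$, the $(q+1)$-minors of the matrix vanish on $S^q(X)$. They define a Cohen--Macaulay ring of codimension $e-1$, resolved by the Eagon--Northcott or the J\'ozefiak complex \cite[Theorem 3.4]{CK2}. For $(3)\Rightarrow(1)$, use \cite[Theorem 1.2]{CK1} in the del Pezzo case. Otherwise $0\neq K_{e-1,q}(W)\subset K_{e-1,q}(S^q(X))$, as neither ideal contains a form of degree $q$.

We prove $(2)\Rightarrow(4)$. Suppose that $S^q(X)$ is not del Pezzo. For a general $(e-3)$-tuple $x$, Proposition \ref{base} gives spaces $A_x$ and $B_x$, of dimensions $q+1$ and $q+2$, with $A_xB_x\subset V(-x)$. The line $J_q(X_{xy})$ is spanned by $|A_x||B_x(-y)|$. As $y$ varies, these lines determine first $B_x$ and then $A_x$ up to $\sim$. So both classes depend algebraically and symmetrically on $x$.

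Write $x=(t,z)$. Exchanging $z$ and $y$ shows that
\begin{equation}\label{swap}
|A_{tz}|\cdot|B_{tz}(-y)|\quad\text{and}\quad|A_{ty}|\cdot|B_{ty}(-z)|\quad\text{are proportional}.
\end{equation}
Lemma \ref{unique}(2) leaves two cases.

\emph{Case 1: $A_{tz}\sim A_{ty}$.} By symmetry, the class of $A_x$ does not depend on $x$. Rescale so that $A_x=A$, and let $B=\{b:Ab\subset V\}$. Then $B_x\subset B(-x)$, so $\dim B\geq(q+2)+(e-3)$. This gives an $(e-1,q)$-scroll matrix.

\emph{Case 2: $B_{tz}(-y)\sim A_{ty}$.} The right side does not involve $z$. By Lemma \ref{unique}(1) and symmetry, the class of $B_x$ does not depend on $x$. Rescale so that $B_x=B$. Then $A_{tz}\sim B(-z)$. If $e\geq5$, the class of $A_x$ is symmetric in at least two points and depends on only one of them. So it is constant, and we are in Case 1. If $e=4$, write $A_z=\mu_zB(-z)$. By \eqref{swap}, $\mu_z/\mu_y$ is a constant, so we may take $\mu_z=\mu$. Then $\mu B(-z)B\subset V$ for general $z$, and hence $\mu BB\subset V$. This gives a $q$-Veronese matrix.

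It remains to prove the last assertion. Let $W$ be any scheme as in (3), and let $y$ be a general $(e-2)$-tuple. Theorem \ref{CK}(4), applied to a class of $W$, shows that the line $J_q(X_y)$ lies in $I_W$. So every class in $K_{e-1,q}(S^q(X))$ has all its contractions in $I_W$, and belongs to $K_{e-1,q}(W)$. The contractions of a nonzero class span a space of dimension at least $\binom{e+q-1}{q+1}=\dim(I_W)_{q+1}$. Hence they generate $I_W$, and $W$ is unique.
\end{proof}

\section{Del Pezzo higher secant varieties}

\begin{proof}[\bf Proof of Theorem \ref{large}]
Let $S^q(X)$ be del Pezzo with $e\geq7$. Fix a general $(q-2)$-tuple $t$. We first show that the del Pezzo variety $Y_{tz}$ is ruled.

Otherwise it is a cone over $\nu_3(\PP^2)$, which gives a dominant map $b_z:X\dashrightarrow\PP^2$. The variety $Y_{tzw}$ is then the scroll $S(2,3)$, the blowup of $\PP^2$ at $b_z(w)$. Its contraction to $\PP^2$ is unique up to an automorphism, and it recovers both $b_z$ and $b_w$. So we may take $b_z=b$ independent of $z$. The exceptional curve is then contracted both to $b(w)$ and to $b(z)$, a contradiction.

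Lemma \ref{fixed} and Proposition \ref{ruled} now give (i) or (ii). In case (i), $C$ is linearly normal of arithmetic genus one and degree $e+2q$. Writing $\cO_C(1)$ as a product of line bundles of degrees $q+1$ and $e+q-1$ gives an $(e-1,q)$-scroll matrix. In case (ii), the multiplication $\Sigma_q\otimes\Sigma_{a-q}\to\Sigma_a$ gives one. If $S^q(X)$ has minimal degree, we delete a column from the matrix of \cite[Theorem 1.1]{CK2}. The stated equivalence therefore follows from Theorem \ref{main}.

For the last assertion, consider the following varieties and their general $(q-1)$-tangential projections $Y$:
$$
\begin{array}{c|c|c}
e&X&Y\\ \hline
6&\nu_2(\PP^{q+2})&\nu_2(\PP^3)\\
5&\text{inner projection of }\nu_2(\PP^{q+2})&\text{inner projection of }\nu_2(\PP^3)\\
4&\PP^{q+1}\times\PP^{q+1}&\PP^2\times\PP^2\\
3&\mathbb G(\PP^1,\PP^{2q+2})&\mathbb G(\PP^1,\PP^4)
\end{array}
$$
Each $S^q(X)$ is del Pezzo by Theorem \ref{bron}, so $K_{e-1,q}(S^q(X))\neq0$. An $(e-1,q)$-scroll matrix $(A,B)$ of $X$ would give an $(e-1,1)$-scroll matrix $(A(-x),B(-x))$ of $Y=Y_x$. But none of these $Y$ is a divisor in a variety of minimal degree \cite[Theorem 1.3]{KMP}.
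\end{proof}

\begin{Ex}
The cubics on $\PP^3$ that are singular at three coordinate points are spanned by the eight monomials of degree at most one in each of the three corresponding variables. So a general $3$-tangential projection of $\nu_3(\PP^3)$ is $\PP^1\times\PP^1\times\PP^1\subset\PP^7$. By Theorem \ref{bron} and \cite[Theorem 1.2]{CK1}, $S^4(\nu_3(\PP^3))$ is del Pezzo and its ideal is generated by $36$ quintics. This recovers a result of Furukawa and Han \cite{FH} without computing the equations.
\end{Ex}

\noindent{\bf Remaining questions.}
\begin{enumerate}[\normalfont(1)]
\item We have not proved Theorem \ref{bron} when $e=2$ and $Y$ is singular. For curves it is known by \cite{CK1}. In general it amounts to the triviality of the holonomy of Section 3.2.
\item Fix $j\geq2$ and $q\geq2$. For large $e$, does $K_{e-j,q}(S^q(X))\neq0$ force $X$ to have an $(e-j,q)$-scroll matrix? Theorem \ref{large} settles $j=1$ with the optimal bound.
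\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BSSV} G. Blekherman, R. Sinn, G. G. Smith and M. Velasco, \emph{Sums of squares and quadratic persistence on real projective varieties}, J. Eur. Math. Soc. 24 (2022).

\bibitem{BP} M. Brodmann and E. Park, \emph{On varieties of almost minimal degree I: Secant loci of rational normal scrolls}, J. Pure Appl. Algebra 214 (2010).

\bibitem{BS} M. Brodmann and P. Schenzel, \emph{Arithmetic properties of projective varieties of almost minimal degree}, J. Algebraic Geom. 16 (2007).

\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem{CK1} J. Choe and S. Kwak, \emph{A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture}, Adv. Math. 406 (2022). Numbering follows the arXiv version.

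\bibitem{CK2} J. Choe and S. Kwak, \emph{Determinantal characterization of higher secant varieties of minimal degree}, arXiv:2207.06851.

\bibitem{CKP} J. Choe, S. Kwak and J. Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, preprint, 2023.

\bibitem{CR} C. Ciliberto and F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200 (2006).

\bibitem{FH} K. Furukawa and K. Han, \emph{On the prime ideals of higher secant varieties of Veronese embeddings of small degrees}, arXiv:2410.00652.

\bibitem{Gr} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984).

\bibitem{HJP} J. I. Han, J. Jung and E. Park, \emph{On quadratic persistence and Pythagoras numbers of totally real projective varieties}, arXiv:2506.13247.

\bibitem{HW} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981).

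\bibitem{KMP} Y. Kim, H. Moon and E. Park, \emph{Some remarks on the $\mathcal K_{p,1}$ theorem}, arXiv:2404.03293.

\bibitem{MM} A. Massarenti and M. Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

\bibitem{NP} U. Nagel and Y. Pitteloud, \emph{On graded Betti numbers and geometrical properties of projective varieties}, Manuscripta Math. 84 (1994).

\bibitem{Ro} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. 12 (1961).

\bibitem{SS} J. Sidman and S. Sullivant, \emph{Prolongations and computational algebra}, Canad. J. Math. 61 (2009).

\end{thebibliography}

\end{document}
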